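\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\title{A Short Proof of the Variational Representations\\ of Sibson $\alpha$-Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sibson $\alpha$-mutual information has a representation of Donsker--Varadhan type, due to Esposito, Gastpar, and Issa. Their proof passes through two representations in terms of Kullback--Leibler divergence and uses separate arguments for $\alpha>1$ and $\alpha<1$. We prove the theorem for both ranges together, with one application of H\"older's inequality and one of Jensen's. The proof holds on arbitrary alphabets and covers infinite information. It also explains why the two ranges need different averaging measures. The other variational representations of these authors follow in a few lines each.
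\end{abstract}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\centerline{\textbf{Summary}}
\medskip
\textbf{Notation.} Put $L=\frac{dP_{XY}}{dP_XP_Y}$, $\beta=\frac{\alpha}{\alpha-1}$, $\theta=1/|\beta|$, and define three functions of $y$:
\[
N=\left(\E_{P_X}[L^\alpha]\right)^{1/\alpha},\qquad
A=\E_{P_X}\big[Le^{(\alpha-1)f}\big],\qquad
B=\E_{P_X}\big[e^{\alpha f}\big].
\]
Let $(U,V)=(A,N)$ if $\alpha>1$ and $(U,V)=(N,A)$ if $\alpha<1$. Let $W\propto U P_Y$.

\medskip
\textbf{Representation} (Theorem~\ref{thm:main}).
$\ I_\alpha(X,Y)=\beta\log\E_{P_Y}[N]=\sup_f\left\{\beta\log\E_{P_Y}[A]-\E_W[\log B]\right\}$.

\medskip
\textbf{Argument} (Appendix~\ref{app:main}). H\"older's inequality gives $U\le VB^\theta$. Hence, by Jensen's inequality,
\[
e^{-\theta\,\E_W[\log B]}\le\E_W\big[B^{-\theta}\big]\le\E_{P_Y}[V]\big/\E_{P_Y}[U].
\]
Take logarithms. For equality choose $e^f=L/N$, so that $B=1$ and $A=N$.
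\end{minipage}}
\end{center}

\section{Introduction}

The Donsker--Varadhan formula~\cite{DV} writes Kullback--Leibler (KL) divergence as a supremum over test functions, so that each test function yields a change-of-measure inequality. R\'enyi divergences satisfy a similar formula~\cite{ACD,Anantharam,Birrell}. For the $\alpha$-mutual information of Sibson~\cite{Sibson,Verdu}, the corresponding result was found by Esposito, Gastpar, and Issa~\cite[Theorem~5.2]{EGI}:
\begin{equation}\label{eq:intro}
I_\alpha(X,Y)=\sup_f\ \frac{\alpha}{\alpha-1}\log\E_{P_{XY}}\big[e^{(\alpha-1)f(X,Y)}\big]-\E_{W}\Big[\log\E_{P_X}\big[e^{\alpha f(X,Y)}\big]\Big].
\end{equation}
For $\alpha>1$, the measure $W$ is a tilt $R_Y^*$ of $P_Y$ that depends on $f$. For $\alpha<1$, it is the minimizer $Q_Y^\star$ in the definition of $I_\alpha$. We regard \eqref{eq:intro} as the main theorem of~\cite{EGI}. It gives the sharpest of the test-function bounds there, and its weakenings lead to the transportation-cost and Fano-type inequalities of that paper.

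The proof in~\cite[Appendices~D.1 and~D.2]{EGI} has several stages. It starts from the representation of R\'enyi divergence through KL divergence~\cite[Theorem~30]{vEH}. An exchange of two optimizations turns this into a representation of $I_\alpha$ over joint distributions. The Donsker--Varadhan formula is then applied for each $y$. The argument ends with an exponential tilt of $P_{XY}$ if $\alpha>1$, and with a second use of the Donsker--Varadhan formula and another auxiliary joint distribution if $\alpha<1$. We know of no other proof of \eqref{eq:intro}.

The proof given here uses no KL divergence, no auxiliary joint distribution, and no earlier variational formula. It rests on two observations:
\begin{itemize}
\item for fixed $y$, H\"older's inequality compares the unnormalized densities of $R_Y^*$ and $Q_Y^\star$, and the two densities change places as $\alpha$ crosses $1$;
\item in both ranges, $W$ is the measure whose density is on the smaller side, so the same application of Jensen's inequality finishes both cases.
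\end{itemize}

Several ingredients have precedents. The closest is the use of H\"older's inequality for fixed $y$ in~\cite[Theorem~4 and Corollary~1]{EGI21} and in the direct proof of the ratio representation~\cite[Theorem~5.4]{EGI}. Those arguments go on to replace the inner moment by its extreme value over $y$, and so do not reach \eqref{eq:intro}. H\"older's inequality and truncation also underlie the proof of the R\'enyi formula in~\cite{Birrell}. On finite alphabets, restricting \eqref{eq:intro} to functions with $\E_{P_X}[e^{\alpha f(X,y)}]=1$ gives Arimoto's reverse-channel formula~\cite{Arimoto}; see~\cite{KKY,KY} for recent treatments. Liu, Fan, and G\"und\"uz~\cite{LFG} simplify the related bounds on probabilities of events by data processing. Our Jensen step is a form of the log-sum inequality, and our optimal test function is the one in~\cite{EGI}.

Section~\ref{sec:prelim} lists the tools, and Section~\ref{sec:def} defines $I_\alpha$. Section~\ref{sec:var} states the main theorem and the three other representations of~\cite[Section~5]{EGI}. Section~\ref{sec:disc} discusses the choice of $W$. The appendices contain all proofs, none of which invokes a result of~\cite{EGI}. The theorems are not new. To our knowledge, the proof of Theorem~\ref{thm:main} is.

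\section{Preliminaries}\label{sec:prelim}

Throughout, $\alpha\in(0,1)\cup(1,\infty)$, all functions are measurable, and
\[
\beta=\frac{\alpha}{\alpha-1},\qquad \theta=\frac1{|\beta|}=\frac{|\alpha-1|}{\alpha}.
\]

\subsection{R\'enyi Divergences}

\begin{definition}
If $P$ and $Q$ have densities $p$ and $q$ with respect to a measure $\mu$, then
\[
D_\alpha(P\|Q)=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha}\,d\mu .
\]
For $\alpha>1$ we use the conventions $0/0=0$ and $t/0=\infty$ for $t>0$.
\end{definition}

We write $D(P\|Q)$ for KL divergence. Both divergences are nonnegative, by Jensen's inequality, and both vanish when $P=Q$.

\subsection{H\"older's and Jensen's Inequalities}

For nonnegative random variables $F,G$ and $0<t<1$, we use the two inequalities in the forms
\begin{align}
\E\big[F^tG^{1-t}\big]&\le(\E[F])^t(\E[G])^{1-t},\label{eq:holder}\\
\exp\E[\log F]&\le\E[F].\label{eq:jensen}
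\end{align}
If $\E[F]<\infty$, then $\E[\log F]$ is automatically well defined in $[-\infty,\infty)$. Taking $G=1$ in \eqref{eq:holder} gives $\E[F^t]\le(\E[F])^t$.

\section{Definition}\label{sec:def}

\begin{definition}
Let $P_{XY}$ be a probability measure on a product $\X\times\Y$ of measurable spaces. Its Sibson $\alpha$-mutual information is
\[
I_\alpha(X,Y)=\min_{Q_Y}D_\alpha(P_{XY}\|P_XQ_Y).
\]
\end{definition}

As in~\cite[Theorems~5.2--5.4]{EGI}, we assume $P_{XY}\ll P_XP_Y$. Set
\[
L=\frac{dP_{XY}}{dP_XP_Y},\qquad
N(y)=\big(\E_{P_X}[L(X,y)^\alpha]\big)^{1/\alpha},\qquad
Z=\E_{P_Y}[N].
\]
After redefining $L(\cdot,y)=1$ for a $P_Y$-null set of $y$, we may assume that $\E_{P_X}[L(X,y)]=1$ for every $y$, and that $N$ is finite everywhere if $Z<\infty$. In particular $N>0$. For $\alpha<1$ we have $N\le1$, so $Z=\infty$ is possible only for $\alpha>1$.

\begin{proposition}[Closed form~\cite{Sibson,Verdu}]\label{prop:closed}
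We have $I_\alpha(X,Y)=\beta\log Z$. If $Z<\infty$, the minimum is attained by the measure $Q_Y^\star$ with $dQ_Y^\star/dP_Y=N/Z$.
\end{proposition}

Appendix~\ref{app:closed} recalls the standard proof.

\section{Variational Representations}\label{sec:var}

\subsection{Representations by Test Functions}

For $f:\X\times\Y\to\mathbb R$, define
\[
A(y)=\E_{P_X}\big[L(X,y)e^{(\alpha-1)f(X,y)}\big],\qquad
B(y)=\E_{P_X}\big[e^{\alpha f(X,y)}\big],\qquad
a=\E_{P_Y}[A].
\]
All three take values in $(0,\infty]$. Note that $A(y)=\E_{P_{X|Y=y}}[e^{(\alpha-1)f(X,y)}]$ and $a=\E_{P_{XY}}[e^{(\alpha-1)f}]$. If $a<\infty$, let $R_Y^*$ be the probability measure with $dR_Y^*/dP_Y=A/a$. Each supremum or infimum below runs over all functions for which its objective is defined as an extended real number.

\begin{theorem}[{Main theorem; \cite[Theorem~5.2]{EGI}}]\label{thm:main}
Let $W=R_Y^*$ if $\alpha>1$, and $W=Q_Y^\star$ if $0<\alpha<1$. Then
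\begin{equation}\label{eq:main}
I_\alpha(X,Y)=\sup_{f:\X\times\Y\to\mathbb R}\ \beta\log\E_{P_{XY}}\big[e^{(\alpha-1)f(X,Y)}\big]-\E_W\Big[\log\E_{P_X}\big[e^{\alpha f(X,Y)}\big]\Big].
\end{equation}
If $I_\alpha(X,Y)<\infty$, the objective equals $I_\alpha(X,Y)$ at the function $f^\star$ given by
\begin{equation}\label{eq:fstar}
e^{\alpha f^\star(x,y)}=\frac{L(x,y)^\alpha}{\E_{P_X}[L(X,y)^\alpha]}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\begin{remark}
The function $f^\star$ equals $-\infty$ on the $P_{XY}$-null set $\{L=0\}$, where we read $Le^{(\alpha-1)f^\star}$ as $0$. If $I_\alpha(X,Y)=\infty$, then $f^\star$ or its measure $R_Y^*$ is undefined. The last step of the proof shows that \eqref{eq:main} holds over real-valued functions in these cases too.
\end{remark}

The next statement has the logarithm outside the average over $Y$.

\begin{theorem}[{\cite[Theorem~5.3]{EGI}}]\label{thm:outside}
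The identity
\[
I_\alpha(X,Y)=\sup_{f:\X\times\Y\to\mathbb R}\ \beta\log\E_{P_{XY}}\big[e^{(\alpha-1)f}\big]-\log\E_{P_XS}\big[e^{\alpha f}\big]
\]
holds with $S=R_Y^*$ for $\alpha>1$. It holds with $S=Q_Y^\star$ in both ranges of $\alpha$, whenever $Q_Y^\star$ is defined. If $I_\alpha(X,Y)<\infty$, equality is attained at $f^\star$.
\end{theorem}

One can also dispense with the averaging measure.

\begin{theorem}[{\cite[Theorem~5.4]{EGI}}]\label{thm:ratio}
With $g$ ranging over functions $\X\times\Y\to[0,\infty)$,
\[
\exp\Big(\frac{\alpha-1}{\alpha}I_\alpha(X,Y)\Big)=
\begin{cases}
\displaystyle\sup_g\frac{\E_{P_{XY}}[g]}{\sup_y\big(\E_{P_X}[g(X,y)^\beta]\big)^{1/\beta}},&\alpha>1,\\[4mm]
\displaystyle\inf_g\frac{\E_{P_{XY}}[g]}{\inf_y\big(\E_{P_X}[g(X,y)^\beta]\big)^{1/\beta}},&0<\alpha<1.
\end{cases}
\]
The extrema over $y$ may be replaced by $P_Y$-essential extrema, and $g$ may be required to be positive.
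\end{theorem}

These two theorems are proved in Appendices~\ref{app:outside} and~\ref{app:ratio}. The direct proof of Theorem~\ref{thm:ratio} in~\cite{EGI} is already short. Ours only removes its second use of H\"older's inequality and the limit in the exponent that follows.

\subsection{Representation by Kullback--Leibler Divergences}

In~\cite{EGI}, the next result is the starting point for Theorem~\ref{thm:main}. We do not use it, but include a direct proof so that all four representations are covered. Formulas of this kind go back to~\cite{Shayevitz}; see also~\cite{KKY}.

\begin{theorem}[{\cite[Theorem~5.1]{EGI}}]\label{thm:KL}
With $R$ ranging over the joint distributions such that $D(R\|P_{XY})<\infty$,
\[
(1-\alpha)I_\alpha(X,Y)=\inf_R\big\{\alpha D(R\|P_{XY})+(1-\alpha)D(R\|P_XR_Y)\big\}.
\]
If $Z<\infty$, let $R^\circ$ have density $L^\alpha N^{1-\alpha}/Z$ with respect to $P_XP_Y$. Its $Y$-marginal is $Q_Y^\star$. It attains the infimum whenever $D(R^\circ\|P_{XY})<\infty$, which always holds for $\alpha<1$ and for finite alphabets.
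\end{theorem}

The restriction on $R$ serves only to exclude $\infty-\infty$. The proof, in Appendix~\ref{app:KL}, is a chain-rule computation in the manner of~\cite[Theorem~30]{vEH}.

\section{Discussion}\label{sec:disc}

In our proof, the measure $W$ is dictated by the direction of H\"older's inequality. The two choices of $W$ cannot be interchanged.

\begin{example}
Let $X$ and $Y$ be independent, so that $I_\alpha(X,Y)=0$ and $Q_Y^\star=P_Y$. Let $f$ be a bounded function of $y$ alone that is not almost surely constant. Then $\beta\log a-\log B=\beta\log(dP_Y/dR_Y^*)$. Averaging under $Q_Y^\star$ gives $\beta D(P_Y\|R_Y^*)$, which is positive for $\alpha>1$. Averaging under $R_Y^*$ gives $-\beta D(R_Y^*\|P_Y)$, which is positive for $\alpha<1$. With the wrong measure, the objective therefore exceeds $I_\alpha(X,Y)$.
\end{example}

\section{Conclusions}

The representation \eqref{eq:main} follows from H\"older's inequality in $x$ and Jensen's inequality in $y$. A single computation handles both ranges of $\alpha$, and one family of test functions shows that Theorems~\ref{thm:main}--\ref{thm:ratio} are all tight.

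\appendix

\section{Proof for Section~\ref{sec:def}}\label{app:closed}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Given $Q_Y$, let $p$ and $q$ be the densities of $P_Y$ and $Q_Y$ with respect to $\mu=P_Y+Q_Y$. Integrating over $x$ first gives
\begin{equation}\label{eq:sibson}
D_\alpha(P_{XY}\|P_XQ_Y)=\frac1{\alpha-1}\log\int(Np)^\alpha q^{1-\alpha}\,d\mu.
\end{equation}
If $Z<\infty$, the right side is $\beta\log Z+D_\alpha(Q_Y^\star\|Q_Y)$, which proves the claim. If $Z=\infty$, then $\alpha>1$. Replacing $N$ by $\min\{N,n\}$ bounds \eqref{eq:sibson} below by $\beta\log\E_{P_Y}[\min\{N,n\}]$, which tends to $\infty$.
\end{proof}

\section{Proofs for Section~\ref{sec:var}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We must show that the supremum of $\beta\log a-\E_W[\log B]$ is $\beta\log Z$.

\medskip\noindent\emph{Upper bound.}
We may assume $Z<\infty$, since otherwise $I_\alpha=\infty$. We may also assume $a<\infty$, since otherwise $R_Y^*$ is undefined ($\alpha>1$) or $\beta\log a=-\infty$ ($\alpha<1$).

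Fix $y$ and apply \eqref{eq:holder} under $P_X$ with $G=e^{\alpha f}$. Take $(F,t)=(L^\alpha,1/\alpha)$ if $\alpha>1$, and $(F,t)=(Le^{(\alpha-1)f},\alpha)$ if $\alpha<1$. This gives
\begin{equation}\label{eq:slice}
A\le NB^\theta\quad(\alpha>1),\qquad\qquad N\le AB^\theta\quad(\alpha<1).
\end{equation}
Write either inequality as $U\le VB^\theta$. In both cases $dW/dP_Y=U/\E_{P_Y}[U]$, so \eqref{eq:jensen} yields
\[
e^{-\theta\,\E_W[\log B]}\ \le\ \E_W\big[B^{-\theta}\big]\ =\ \frac{\E_{P_Y}[UB^{-\theta}]}{\E_{P_Y}[U]}\ \le\ \frac{\E_{P_Y}[V]}{\E_{P_Y}[U]}\ =\ \Big(\frac Za\Big)^{\theta\beta}.
\]
The last equality holds because $\theta\beta$ is the sign of $\alpha-1$. Taking logarithms and dividing by $\theta$ gives $\beta\log a-\E_W[\log B]\le\beta\log Z$.

\medskip\noindent\emph{Equality.}
If $Z<\infty$, then $e^{f^\star}=L/N$ gives $B=1$ and $A=N^\alpha/N^{\alpha-1}=N$. Hence $a=Z$, and the objective equals $\beta\log Z$.

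\medskip\noindent\emph{Real-valued test functions.}
This step is needed only if $L$ has zeros or $Z=\infty$. Replace $L$ in $f^\star$ by a positive approximation $L_n$: put $N_n=(\E_{P_X}[L_n^\alpha])^{1/\alpha}$ and $f_n=\log(L_n/N_n)$. Then $B=1$ for every $y$, so the objective is $\beta\log a_n$, where $a_n=\E_{P_Y}[A_n]$ and $A_n=N_n^{1-\alpha}\,\E_{P_X}[LL_n^{\alpha-1}]$.
\begin{itemize}
\item For $\alpha<1$, take $L_n=L+1/n$. Since $L\le L_n$, we have $A_n\le N_n\le2$. By dominated convergence, $\limsup a_n\le Z$.
\item For $\alpha>1$, take $L_n=\min\{\max\{L,1/n\},n\}$, so that $f_n$ is bounded. Since $LL_n^{\alpha-1}\ge L_n^\alpha-n^{-\alpha}$ and $N_n\ge1/n$, we have $A_n\ge N_n-1/n$. By Fatou's lemma in $x$ and then in $y$, $\liminf a_n\ge Z$.
\end{itemize}
In both cases $\liminf\beta\log a_n\ge\beta\log Z$. \qed

\subsection{Proof of Theorem~\ref{thm:outside}}\label{app:outside}

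We have $\E_{P_XS}[e^{\alpha f}]=\E_S[B]$. For $S=W$, the upper bound follows from Theorem~\ref{thm:main} and $\E_W[\log B]\le\log\E_W[B]$. In the remaining case, $\alpha>1$ and $S=Q_Y^\star$, integrate \eqref{eq:slice} to get
\[
a\le Z\,\E_{Q_Y^\star}\big[B^{1/\beta}\big]\le Z\big(\E_{Q_Y^\star}[B]\big)^{1/\beta}.
\]
Tightness follows from $f^\star$ and $f_n$, for which $B=1$. \qed

\subsection{Proof of Theorem~\ref{thm:ratio}}\label{app:ratio}

The left side is $Z$, and for the inequality we may assume $Z<\infty$. Write $g=e^{(\alpha-1)f}$, so that $a=\E_{P_{XY}}[g]$ and $B=\E_{P_X}[g^\beta]$. Then \eqref{eq:slice} says
\[
A\le NB^{1/\beta}\quad(\alpha>1),\qquad\qquad A\ge NB^{1/\beta}\quad(\alpha<1).
\]
Zeros of $g$ do no harm. For $\alpha>1$, H\"older's inequality applies unchanged. For $\alpha<1$, either $g(X,y)>0$ $P_X$-almost surely or $B(y)^{1/\beta}=0$. Now bound $B^{1/\beta}$ by its essential supremum or infimum, respectively, and integrate against $P_Y$. For tightness, take the positive functions $g=e^{(\alpha-1)f_n}$, whose ratio is $a_n$. \qed

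\subsection{Proof of Theorem~\ref{thm:KL}}\label{app:KL}

Suppose first that $Z<\infty$. Given $R$, put $r=dR_Y/dP_Y$ and $s=dR/d(P_XR_Y)$. Then, $R$-almost surely,
\begin{equation}\label{eq:chain}
\alpha\log\frac{rs}{L}+(1-\alpha)\log s=\log\frac{s}{(L/N)^\alpha}+\alpha\log\frac{r}{N/Z}-\alpha\log Z.
\end{equation}
The $R$-expectation of the left side is the objective. The first two logarithms on the right have as expectations the KL divergence of $R$ from the probability measure $(L/N)^\alpha P_XR_Y$, and $D(R_Y\|Q_Y^\star)$. Hence the objective is at least $-\alpha\log Z=(1-\alpha)I_\alpha(X,Y)$. Both logarithms vanish for $R=R^\circ$, which gives equality. If $\alpha<1$, the two divergences in the objective then have positive weights and a finite sum, so $D(R^\circ\|P_{XY})<\infty$.

For $\alpha>1$ and any $Z\le\infty$, put $K=\min\{L,n\}$, $M=(\E_{P_X}[K^\alpha])^{1/\alpha}$ and $m=\E_{P_Y}[M]$. Choose $R$ with $s=(K/M)^\alpha$ and $r=M/m$. Then $D(R\|P_{XY})<\infty$, because $rs/L\le(n/M)^{\alpha-1}/m$ and $0\le M\log(n/M)\le n$. The left side of \eqref{eq:chain} equals $\alpha\log(K/L)-\alpha\log m\le-\alpha\log m$. Finally, $m\uparrow Z$ as $n\to\infty$. \qed

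\begin{remark}
The identity in Theorem~\ref{thm:KL} also holds when $P_{XY}\not\ll P_XP_Y$. For $\alpha>1$, both sides are $-\infty$: on the right take $R=P_{XY}$, and on the left note that $P_{XY}\ll P_XQ_Y$ for some $Q_Y$ would imply $P_{XY}\ll P_XP_Y$. For $\alpha<1$, let $L$ be the density of the absolutely continuous part of $P_{XY}$. The singular part does not contribute to \eqref{eq:sibson}. Every $R$ with finite objective satisfies $R\ll P_{XY}$ and $R\ll P_XR_Y\ll P_XP_Y$, so it is carried by $\{L>0\}$ and \eqref{eq:chain} still holds. If $Z=0$, both sides are $+\infty$.
\end{remark}

\end{document}
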